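\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Reflections of unimodular Lorentzian lattices]
{Reflections generate the orthogonal groups of unimodular Lorentzian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orthogonal group of a unimodular lattice of signature $(n,1)$
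is generated by reflections for every $n$.
For $n\ge 5$, the reflections in vectors of norm $-2$ already generate
a subgroup of index $2$ or $4$, which refutes a strengthening of Vinberg's theorem
suggested by Fuchs, Meiri and Sarnak.
\end{abstract}

\maketitle

\section{Introduction}
All lattices in this paper are integral lattices over $\Z$.

The orthogonal group of a rational quadratic space is generated by reflections.
For lattices of real Witt index at least $2$,
there are integral versions of this fact due to Wall~\cite{Wall} and Kneser~\cite{Kneser1981}
(see also Gritsenko, Hulek and Sankaran~\cite{GHS}).
In signature $(n,1)$, such results have been confined to small $n$.
Wall~\cite{Wall} gave reflections that generate $\OG(n,1;\Z)$ for $n\le 9$.
The structure of this group was determined by Vinberg~\cite{Vinberg1972} for $n\le 17$,
by Vinberg and Kaplinskaja~\cite{VK} for $n\le 19$,
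and by Borcherds~\cite{Borcherds} for $n\le 23$.
Chalcraft et al.~\cite{Chalcraft} gave a computer-assisted proof
that it is generated by reflections for $n\le 19$.

We show here that the same holds for all $n$,
and also for the even unimodular lattices.
No fundamental domain is computed.
The main tool is Kneser's method of neighbors~\cite{Kneser1957},
which we use to carry paths of unit vectors from one lattice to another.

\medskip
We call $v^2:=\ip{v,v}$ the \emph{norm} of a vector $v$.
A lattice $L$ is \emph{Lorentzian} if its signature is $(n,1)$ with $n\ge 1$,
so that there is exactly one negative square.
A \emph{reflection} of $L$ is an element of the orthogonal group $\OG(L)$ of the form
$$
s_v\colon z\mapsto z-\frac{2\ip{z,v}}{v^2}\,v
\qquad (v\in L,\;\; v^2\ne 0).
$$
We allow $v^2$ to be negative.
If $L$ is unimodular and $v$ is primitive,
then $s_v$ preserves $L$ exactly when $v^2\in\{\pm1,\pm2\}$.

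\begin{theorem}\label{thm:main}
The orthogonal group of every unimodular Lorentzian lattice is generated by reflections.
\end{theorem}

For $n\ge 20$, the reflections in vectors of positive norm generate a subgroup
of infinite index (\cite{Vinberg1975}, \cite{Conway}, \cite{Vinberg1984}).
The reflections in vectors of negative norm behave in the opposite way.
Let $\theta\colon \OG(L\otimes\Q)\to \Q^\times/\Q^{\times 2}$ be the spinor norm,
normalized by $\theta(s_v)=v^2$, and put
$$
\OG'(L):=\{\,\gamma\in \OG(L)\mid \det\gamma=1,\;\; \theta(\gamma)=1\,\}.
$$

\begin{definition}
We denote by $C(L)$ the subgroup of $\OG(L)$ generated by the reflections $s_v$ with $v^2=-2$.
\end{definition}

\begin{theorem}\label{thm:C}
Let $L$ be a unimodular lattice of signature $(n,1)$ with $n\ge 5$.
Then $C(L)$ contains $\OG'(L)$ as a subgroup of index $2$.
The index of $C(L)$ in $\OG(L)$ is $4$ if $L$ is odd, and $2$ if $L$ is even.
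\end{theorem}

Let $\mathbb{H}^n$ be one sheet of the hyperboloid $z^2=-1$ in $L\otimes\R$.
Let $\OG^+(L)$ be its stabilizer in $\OG(L)$,
and $\SO^+(L)\subset\OG^+(L)$ the subgroup of elements of determinant $1$.
If $s_v$ is a reflection of $L$ with $v^2<0$,
then $-s_v$ acts on $\mathbb{H}^n$ as the inversion in a point.
As in~\cite{FMS}, we call $-s_v$ a \emph{Cartan involution} of $L$.

\begin{corollary}\label{cor:Cartan}
Let $L$ be as in Theorem~\ref{thm:C}.
The Cartan involutions of $L$ generate $\OG^+(L)$ if $n$ is odd, and $\SO^+(L)$ if $n$ is even.
In particular, for every $n\ge 5$, there is a discrete group of isometries of $\mathbb{H}^n$
of finite covolume that is generated by inversions in points.
\end{corollary}

Vinberg~\cite{Vinberg1984} proved that no arithmetic group of finite covolume
on $\mathbb{H}^n$ is generated by reflections in hyperplanes when $n\ge 30$.
Fuchs, Meiri and Sarnak~\cite[Section~1]{FMS} suggested the following stronger statement:
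for all but finitely many rational Lorentzian forms, at least in large rank,
the reflections in hyperplanes and the Cartan involutions together
generate a subgroup of infinite index in the integral orthogonal group.
They observed that this would imply their conjecture
that all but finitely many hyperbolic hypergeometric groups are thin.
Theorem~\ref{thm:C} gives an exception in every rank $\ge 6$,
so the suggested statement is false, even if only Cartan involutions are used.
The exceptions can be taken even, because the vectors of norm $-2$ of an odd lattice
lie in its even sublattice.
Our results do not address the number of exceptions in a fixed rank,
nor the conjecture on hypergeometric groups itself.

The same method applies to unipotent elements.
Let $f\in L$ be isotropic, and let $\lambda\in L$ be a vector of even norm orthogonal to $f$.
The \emph{Eichler transformation}
\begin{equation}\label{eq:T}
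T(f,\lambda)\colon z\mapsto
z+\ip{z,f}\lambda-\ip{z,\lambda}f-\frac{\lambda^2}{2}\ip{z,f}f
\end{equation}
is an isometry of $L$.
We denote by $E(L)$ the group generated by all of them.

\begin{theorem}\label{thm:E}
Let $L$ be a unimodular lattice of signature $(n,1)$ with $n\ge 3$.
Then $E(L)=\OG'(L)$.
This group has index $8$ in $\OG(L)$ if $L$ is odd, and index $4$ if $L$ is even.
\end{theorem}

\begin{example}
For $n=3$, the group $\OG'(L)$ is isomorphic to $\mathrm{PSL}_2(\Z[i])$,
and Theorem~\ref{thm:E} recovers the classical fact that this group is generated by unipotent matrices.
\end{example}

Results of this kind for even lattices that contain two orthogonal hyperbolic planes
can be found in~\cite{GHS}.
A Lorentzian lattice has no such sublattice.

The plan of the paper is the following.
Section~\ref{sec:prelim} collects the facts about lattices that we need.
In Section~\ref{sec:units}, we prove that any two vectors of norm $1$
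in an odd unimodular Lorentzian lattice are joined by a sequence of such vectors
in which consecutive inner products are $0$ or $\pm1$.
In Section~\ref{sec:generators}, we realize the steps of such a sequence
by Eichler transformations and by reflections, and deduce the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{A unimodular lattice}
We say that a vector is \emph{even} or \emph{odd} according to the parity of its norm.
A lattice is \emph{odd} if it has an odd vector, and \emph{even} otherwise.
Let $\I_{n,1}$ be the lattice with an orthogonal basis $e_0,\dots,e_n$
such that $e_0^2=-1$ and $e_i^2=1$ for $i\ge 1$.
Let $U$ be the lattice with a basis $f,g$ such that $f^2=g^2=0$ and $\ip{f,g}=1$.
A unimodular lattice of signature $(n,1)$ is isomorphic to $\I_{n,1}$ if it is odd.
If it is even, then $n=8m+1$ and it is isomorphic to $\II_{n,1}:=U\oplus E_8^{\oplus m}$.
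See~\cite[Chapter~V]{Serre}.
The lattice $\II_{n,1}$ is generated by isotropic vectors,
namely by $f$, $g$ and the vectors $\lambda+g-(\lambda^2/2)f$ with $\lambda\in E_8^{\oplus m}$.

Let $L$ be unimodular.
The map $z\mapsto z^2 \bmod 2$ is a homomorphism $L\to\Z/2\Z$, which we call the \emph{parity}.
A vector $c\in L$ is \emph{characteristic} if $\ip{c,z}\equiv z^2 \bmod 2$ for all $z\in L$.
The characteristic vectors form one coset of $2L$.

Suppose that $L$ is also Lorentzian, and let $f\in L$ be a primitive isotropic vector.
There is $g\in L$ with $\ip{f,g}=1$.
For any such $g$, the orthogonal complement $\{f,g\}^\perp$
is a positive-definite unimodular lattice isomorphic to $f^\perp/\Z f$.

\begin{lemma}\label{lem:g}
If $L$ is odd, then we can choose $g$ with $g^2=1$.
If $f$ is not characteristic, then we can choose $g$ with $g^2=0$.
\end{lemma}
\begin{proof}
The homomorphism $\ip{f,-}\bmod 2$ is non-zero.
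In the first case the parity is non-zero too, and both take the value $1$ on some $z\in L$.
In the second case they are different, and $\ip{f,z}$ is odd for some even $z\in L$.
Adding an element of $2L$ to $z$, we obtain $\ip{f,z}=1$.
Since $(z+kf)^2=z^2+2k$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:definite}
Let $\Lambda$ be a positive-definite unimodular lattice of rank $r$.
\begin{enumerate}
\item If $r\le 4$, then $\Lambda$ has an orthonormal basis.
\item If $r\ge 3$, then there are even vectors $\mu,\nu\in\Lambda$ such that $\ip{\mu,\nu}$ is odd.
\item If $\Lambda$ is odd, then it has a vector whose norm is $\equiv 1\bmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows by induction from Hermite's bound $(4/3)^{(r-1)/2}<2$ for the minimal norm.
The even vectors give a subspace of dimension $\ge r-1$ in the non-degenerate space $\Lambda/2\Lambda$.
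If $r\ge 3$, then $r-1>r/2$, so this subspace is not totally isotropic.
This proves (2).
For (3), we can assume $r\ge 3$ by (1).
Let $\lambda$ be odd, and let $\mu,\nu$ be as in (2). Then
$$
(\lambda+\mu+\nu)^2-(\lambda+\mu)^2-(\lambda+\nu)^2+\lambda^2=2\ip{\mu,\nu}\equiv 2\bmod 4.
$$
Hence the four odd norms on the left are not all $\equiv 3\bmod 4$.
\end{proof}

\subsection{Isometries}
The subgroups $C(L)$ and $E(L)$ are normal in $\OG(L)$.
Formula~\eqref{eq:T} defines an isometry of $L\otimes\Q$ for every rational $\lambda$ orthogonal to $f$,
and $T(f,\lambda)=T(f,\lambda/2)^2$.
Therefore
\begin{equation}\label{eq:EinO}
E(L)\subset \OG'(L).
\end{equation}
For $k<n$, we regard $\OG(\I_{k,1})$ as the subgroup of $\OG(\I_{n,1})$
that fixes $e_{k+1},\dots,e_n$.
Then $C(\I_{k,1})\subset C(\I_{n,1})$ and $E(\I_{k,1})\subset E(\I_{n,1})$.
We use the following theorem for $n\le 5$ only.

\begin{theorem}[Wall~\cite{Wall}; see also~\cite{Vinberg1972}]\label{thm:Wall}
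For $2\le n\le 9$, the group $\OG(\I_{n,1})$ is generated by the reflections in
$$
e_0,\quad e_1-e_2,\;\dots,\; e_{n-1}-e_n,\quad e_n,\quad r,
$$
where $r=e_0+e_1+e_2$ if $n=2$, and $r=e_0+e_1+e_2+e_3$ if $n\ge 3$.
\end{theorem}

\subsection{Vectors whose norm is a power of $4$}
The next theorem is classical.
See~\cite[Chapter~11]{Cassels} or~\cite{HKK}.

\begin{theorem}[Tartakowsky]\label{thm:Tart}
Let $S$ be a positive-definite lattice of rank $\ge 5$.
Every sufficiently large integer that is the norm of a vector of $S\otimes\Z_p$ for all primes $p$
is the norm of a vector of $S$.
\end{theorem}

\begin{lemma}\label{lem:four}
Let $S$ be a positive-definite lattice of rank $\ge 5$.
Suppose that the form on $S/pS$ has rank $\ge 2$ for every odd prime $p$.
Then $S$ contains a vector of norm $4^j$ for some $j\ge 0$.
\end{lemma}
\begin{proof}
For odd $p$, the form represents $1$ modulo $p$.
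By Hensel's lemma, $S\otimes\Z_p$ represents $1$, and hence every $4^j$.
A non-degenerate quadratic space of dimension $\ge 4$ over $\Q_2$ represents $1$,
so $S\otimes\Z_2$ represents $4^j$ for all large $j$.
Now we apply Theorem~\ref{thm:Tart}.
\end{proof}

\subsection{An odd neighbor of an even lattice}\label{subsec:oddneighbor}
Let $L$ be an even unimodular Lorentzian lattice, and $g\in L$ a primitive isotropic vector.
By Lemma~\ref{lem:g}, we can write $L=(\Z f+\Z g)\oplus\Lambda$ with $f^2=0$ and $\ip{f,g}=1$.
The vectors $f\pm g/2$ are orthogonal to each other and have norms $\pm1$.
Hence
$$
L_g:=\Z(f+g/2)\oplus\Z(f-g/2)\oplus\Lambda
$$
is an odd unimodular lattice in $L\otimes\Q$.
Its even vectors form the sublattice
\begin{equation}\label{eq:D}
D_g:=(2\Z f+\Z g)\oplus\Lambda=\{\,z\in L\mid \ip{z,g}\in 2\Z\,\}
\end{equation}
of $L$.
The dual lattice of $D_g$ consists of the vectors $af+bg/2+\lambda$
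with $a,b\in\Z$ and $\lambda\in\Lambda$.
Such a vector has odd norm if and only if $a$ and $b$ are odd,
that is, if and only if it lies in $L_g\setminus D_g$.
Therefore every isometry of $D_g$ preserves $L_g$.

\section{Unit vectors of the lattice $\I_{n,1}$}\label{sec:units}

\subsection{Paths of unit vectors}
A \emph{unit vector} is a vector of norm $1$.

\begin{definition}
Two unit vectors $x,y$ are \emph{adjacent} if $|\ip{x,y}|\le 1$.
A \emph{path} is a finite sequence of unit vectors in which consecutive terms are adjacent.
Two primitive isotropic vectors of a lattice are \emph{linked}
if they are the ends of a sequence $f_0,\dots,f_m$ of primitive isotropic vectors of that lattice
with $|\ip{f_i,f_{i+1}}|\le 2$ for all $i$.
\end{definition}

Let $L$ be an odd unimodular lattice of signature $(n,1)$ with $n\ge 2$, and $x\in L$ a unit vector.
Then $L=\Z x\oplus x^\perp$, and $x^\perp$ is a unimodular Lorentzian lattice,
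which is even if and only if $x$ is characteristic.
We say that $x$ is \emph{ordinary} if it is not characteristic.
In this case $x^\perp\cong\I_{n-1,1}$.
Hence $\OG(L)$ is transitive on the ordinary unit vectors.

If $y$ is a unit vector with $\ip{x,y}=1$, then $y-x$ has norm $0$ and is orthogonal to $x$.
Thus the unit vectors adjacent to $x$ are those in $x^\perp$ and the vectors
\begin{equation}\label{eq:parallel}
\pm(x+kf),\qquad k\in\Z,\quad f\in x^\perp \text{ primitive and isotropic}.
\end{equation}
For a fixed $f$, any two of the vectors~\eqref{eq:parallel} are adjacent.
If $x$ is characteristic, then $x^\perp$ has no unit vectors,
and $x+kf$ is ordinary exactly when $k$ is odd.

The aim of this section is the following theorem.

\begin{theorem}\label{thm:connected}
Let $n\ge 2$, and let $L$ be an odd unimodular lattice of signature $(n,1)$.
\begin{itemize}
\item[$(a_n)$] Any two unit vectors of $L$ are joined by a path in $L$.
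\item[$(b_n)$] Any two ordinary unit vectors of $L$ are joined by a path of ordinary unit vectors.
\item[$(c_n)$] If $N\subset L$ is an odd sublattice of index $\le 2$,
then any two unit vectors of $N$ are joined by a path in $N$.
\item[$(d_n)$] In a unimodular lattice of signature $(n,1)$, odd or even,
any two primitive isotropic vectors are linked.
\end{itemize}
\end{theorem}

Only $(b_n)$ is used in Section~\ref{sec:generators},
but the four assertions are proved together by induction on $n$.
The assertion $(d_1)$ is true:
each of $\I_{1,1}$ and $U$ has just two isotropic lines,
and their primitive vectors have inner product $\pm2$ and $\pm1$, respectively.
\emph{For the rest of this section, we fix $n\ge 2$ and assume $(d_{n-1})$.
If $n\ge 3$, we also assume $(c_{n-1})$.}

\subsection{A sublattice of index $2$}
Let $L$ be an odd unimodular lattice of signature $(n,1)$,
and $N\subset L$ an odd sublattice of index $2$.
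Let $\varphi\colon L\to\Z/2\Z$ be the homomorphism with kernel $N$.
Since $N$ is odd, $\varphi$ is different from the parity.
We call a vector of $L$ \emph{good} if it lies in $N$, and \emph{bad} otherwise.
For good unit vectors $y,z$, we write $y\approx z$ if they are joined by a path in $N$.

\begin{lemma}\label{lem:vertex}
Let $x$ be a bad ordinary unit vector.
If $y$ and $y'$ are good unit vectors adjacent to $x$, then $y\approx y'$.
\end{lemma}
\begin{proof}
A vector~\eqref{eq:parallel} is good if and only if $k$ is odd and $f$ is bad,
and then it is adjacent to the good vector $x+f$.
So it is enough to consider the good unit vectors of $x^\perp$
and the vectors $x+f$, where $f\in x^\perp$ is bad, primitive and isotropic.

Suppose that $n=2$, and identify $x^\perp$ with $\I_{1,1}$.
Its unit vectors are $\pm e_1$.
Its primitive isotropic vectors are $\pm e_0\pm e_1$, and they are all good or all bad.
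In the first case there is nothing to prove.
In the second case,
$$
x-e_0-e_1,\quad x+e_0+e_1,\quad x+e_0-e_1,\quad x-e_0+e_1
$$
is a path in $N$, and $\pm e_1$ are adjacent to each of its terms.

Suppose that $n\ge 3$.
Since $\varphi$ and the parity agree on $x$, they differ on the odd lattice $x^\perp$.
Hence $N\cap x^\perp$ is an odd sublattice of index $\le 2$ in $x^\perp$.
By $(c_{n-1})$, any two good unit vectors of $x^\perp$ are joined by a path in $N$.
Let $f\in x^\perp$ be bad, primitive and isotropic.
It remains to find a good unit vector $z\in x^\perp$ with $|\ip{z,f}|\le 1$,
because such a vector is adjacent to $x+f$.

By Lemma~\ref{lem:g}, there is a unit vector $g\in x^\perp$ with $\ip{f,g}=1$.
The lattice $\Lambda:=\{x,f,g\}^\perp$ is positive-definite and unimodular of rank $n-2$.
If $n\le 4$, then $\Lambda$ contains a unit vector $e$, and one of $e$ and $e+f$ is good.
Let $n\ge 5$.
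For each even $\lambda\in\Lambda$, the vector
$$
z_\lambda:=g+\lambda-(\lambda^2/2)f
$$
is a unit vector of $x^\perp$ with $\ip{z_\lambda,f}=1$.
For $\mu,\nu\in\Lambda$ as in Lemma~\ref{lem:definite}\,(2), we have
$$
\varphi(z_0)+\varphi(z_\mu)+\varphi(z_\nu)+\varphi(z_{\mu+\nu})
\equiv\frac{\mu^2+\nu^2+(\mu+\nu)^2}{2}\equiv 1\bmod 2.
$$
Hence these four vectors are not all bad.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $x$ and $y$ be adjacent bad unit vectors.
Then there are good unit vectors $z\approx z'$ such that $z$ is adjacent to $x$ and $z'$ is adjacent to $y$.
\end{lemma}
\begin{proof}
First suppose that $\ip{x,y}=0$, and put $K:=\{x,y\}^\perp$.
Then $\varphi$ differs from the parity on $K$.
Assume that $K$ is odd, and identify it with $\I_{n-2,1}$.
If some $e_i$ with $i\ge 1$ is good, we take $z=z'=e_i$.
Otherwise $e_0$ must be good, and we take $z=z'=e_0+x+y$.
Assume that $K$ is even.
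Then $\varphi$ is non-zero on $K$, and $K$ is generated by isotropic vectors.
We choose a bad isotropic vector $f\in K$, and take $z=z'=x+f$.

Next suppose that $y=\pm(x+kf)$ as in~\eqref{eq:parallel}.
If $f$ is bad, we take $z=z'=x+f$.
Let $f$ be good.
The kernel of $\ip{f,-}\bmod 2$ has index $2$ in $L$ and contains $x$,
so it does not contain $N$.
Thus $\ip{f,-}\bmod 2$ and the parity are both non-zero on $N$,
and there is an odd vector $g\in N$ such that $\ip{f,g}$ is odd.
Adding an element of $2L$ and then a multiple of $f$,
we can assume that $\ip{f,g}=1$ and $g^2=1$.
For $j\in\Z$, the vector
$$
g_j:=g+2jx-2j(\ip{g,x}+j)f
$$
is a good unit vector.
Since $(g_{j+1}-g_j)^2=4$, we have $\ip{g_j,g_{j+1}}=-1$.
Hence $g_i\approx g_j$ for all $i,j$.
Moreover,
$$
\ip{g_j,x}=\ip{g,x}+2j,\qquad \ip{g_j,x+kf}=\ip{g,x}+2j+k.
$$
So some $g_i$ is adjacent to $x$, and some $g_j$ is adjacent to $y$.
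\end{proof}

\begin{proposition}\label{prop:removal}
Let $x_0,\dots,x_m$ be a path in $L$ whose ends are good
and whose bad terms are all ordinary.
Then $x_0\approx x_m$.
\end{proposition}
\begin{proof}
For $0\le i<m$, we define good unit vectors $z_i\approx z_i'$ as follows.
If $x_i$ and $x_{i+1}$ are both good, we put $z_i:=x_i$ and $z_i':=x_{i+1}$.
If exactly one of them is good, we take that one as both $z_i$ and $z_i'$.
If both are bad, we apply Lemma~\ref{lem:edge} to $x_i$ and $x_{i+1}$.
Let $0<i<m$.
If $x_i$ is good, then $z_{i-1}'=x_i=z_i$.
If $x_i$ is bad, then $z_{i-1}'$ and $z_i$ are adjacent to $x_i$,
and $z_{i-1}'\approx z_i$ by Lemma~\ref{lem:vertex}.
Since $z_0=x_0$ and $z_{m-1}'=x_m$, we obtain $x_0\approx x_m$.
\end{proof}

\subsection{Neighbors}
Two unit vectors that are orthogonal to a third one are joined by a path.
The next proposition reaches this situation by a sequence of neighbors,
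and brings the path back one neighbor at a time.

\begin{proposition}\label{prop:neighbors}
Let $L$ be an odd unimodular lattice of signature $(n,1)$, and let $x,y\in L$ be unit vectors.
Suppose that $\{x,y\}^\perp$ contains a vector $u$ of norm $4^j$ with $j\ge 0$.
Then $x$ and $y$ are joined by a path in $L$.
\end{proposition}
\begin{proof}
We use induction on $j$, for all $L$ simultaneously.
If $j=0$, then $x,u,y$ is a path.
Let $j\ge 1$.
If $u\in 2L$, we apply the induction hypothesis to $u/2$.
Otherwise we put
$$
N:=\{\,z\in L\mid \ip{z,u}\in 2\Z\,\},\qquad L':=N+\Z\,(u/2).
$$
Then $N$ contains $x$, $y$ and $u$, and it has index $2$ in each of $L$ and $L'$.
The form is integral on $L'$.
Hence $L'$ is an odd unimodular lattice, and $L\cap L'=N$.
Since $u/2\in L'$ has norm $4^{j-1}$, there is a path from $x$ to $y$ in $L'$.

We claim that every characteristic vector $c$ of $L'$ lies in $N$.
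For $z\in L$, we have $2z\in L'$ and $\ip{c,2z}\equiv(2z)^2\equiv 0\bmod 2$,
so that $\ip{c,z}\in\Z$.
Since $L$ is unimodular, we obtain $c\in L\cap L'=N$.

Thus the terms of our path that are not in $N$ are ordinary in $L'$.
Proposition~\ref{prop:removal}, applied to the odd sublattice $N$ of $L'$,
gives a path from $x$ to $y$ in $N\subset L$.
\end{proof}

\subsection{Isotropic vectors}
\begin{lemma}\label{lem:cusp}
Let $L$ be an odd unimodular lattice of signature $(n,1)$.
Every primitive isotropic vector $f_0\in L$ is linked to one that is orthogonal to a unit vector.
\end{lemma}
\begin{proof}
We consider the pairs $(f,u)$ such that $f$ is linked to $f_0$,
$u\in f^\perp$, and $u^2=4^j$ for some $j\ge 0$.
Such pairs exist by Lemma~\ref{lem:definite}\,(1) or Lemma~\ref{lem:four},
applied to $f_0^\perp/\Z f_0$.
We choose one with minimal $j$, and suppose that $j\ge 1$.
By minimality, $u\notin 2L+\Z f$.
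For $g\in L$ with $\ip{f,g}=1$, we put
$$
f':=2g+u-\bigl(g^2+\ip{g,u}+u^2/4\bigr)f,\qquad
u':=u-\bigl(\ip{g,u}+u^2/2\bigr)f.
$$
A direct calculation gives
$$
f'^{\,2}=0,\qquad \ip{f,f'}=2,\qquad \ip{u',f'}=0,\qquad u'^{\,2}=4^j.
$$
Since $f'\notin 2L+\Z f$ and $\ip{f,f'}=2$, the vector $f'$ is primitive,
and $f$ and $f'$ are not both characteristic.
Replacing $(f,u)$ by $(f',u')$ if necessary, we can assume that $f$ is not characteristic.
By Lemma~\ref{lem:g}, we can then carry out the construction with $g^2\equiv u^2/4\bmod 2$.
In this case
$$
u'-f'=-2g+(g^2-u^2/4)f\;\in\; 2L,
$$
and $(u'-f')/2$ is a vector of norm $4^{j-1}$ orthogonal to $f'$.
This contradicts the minimality of $j$.
Hence $j=0$.
\end{proof}

We can now complete the inductive step.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
$(a_n)$
Suppose that $n\le 5$, and let $L=\I_{n,1}$.
Each generator in Theorem~\ref{thm:Wall} maps $e_1$ to a vector adjacent to $e_1$.
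Hence the set of unit vectors joined to $e_1$ is invariant under $\OG(L)$,
and it contains all ordinary unit vectors.
A characteristic unit vector is adjacent to an ordinary one by~\eqref{eq:parallel}.

Suppose that $n\ge 6$, and let $x,y$ be unit vectors that are not adjacent.
They span a plane of signature $(1,1)$,
so $S:=\{x,y\}^\perp$ is positive-definite of rank $n-1\ge 5$.
For a prime $p$, the space $S/pS$ has codimension $2$ in the non-degenerate space $L/pL$,
and hence the form on $S/pS$ has rank $\ge n-3$.
By Lemma~\ref{lem:four} and Proposition~\ref{prop:neighbors},
there is a path from $x$ to $y$.

$(b_n)$
By $(a_n)$, two ordinary unit vectors are joined by a path.
If two consecutive terms $c$ and $\pm(c+kf)$ are characteristic,
we insert the ordinary vector $c+f$ between them.
After this, each characteristic term $c$ lies between two ordinary terms
$\pm(c+kf)$ and $\pm(c+k'f')$ of the form~\eqref{eq:parallel}.
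By $(d_{n-1})$, the vectors $f$ and $f'$ are linked in $c^\perp$.
Changing signs, we obtain primitive isotropic vectors $f=f_0,\dots,f_m=\pm f'$ of $c^\perp$
with $-2\le\ip{f_i,f_{i+1}}\le 0$.
Then $c+f_0,\dots,c+f_m$ is a path of ordinary unit vectors,
and we substitute it for the term $c$.

$(c_n)$
By $(a_n)$, we can assume that $N$ has index $2$.
Every unit vector is adjacent to an ordinary one.
Hence, by $(b_n)$, any two unit vectors of $N$ are the ends of a path in $L$
whose other terms are ordinary.
We apply Proposition~\ref{prop:removal} to this path.

$(d_n)$
Let $L$ be odd.
For each unit vector $x$, the primitive isotropic vectors of $x^\perp$
are linked to each other by $(d_{n-1})$.
Let $x$ and $y$ be adjacent.
If $\ip{x,y}=\pm1$ or $n\ge 3$, then $x^\perp\cap y^\perp$ contains a primitive isotropic vector.
If $\ip{x,y}=0$ and $n=2$, then $\{x,y\}^\perp=\Z e$ with $e^2=-1$,
and $e+y\in x^\perp$ is linked to $e+x\in y^\perp$.
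By $(a_n)$, all primitive isotropic vectors that are orthogonal to some unit vector
are therefore linked to each other.
Lemma~\ref{lem:cusp} gives the assertion for $L$.

Let $L$ be even, and let $L_g$ be as in Section~\ref{subsec:oddneighbor}.
The lattices $L$ and $L_g$ have the same isotropic lines.
By~\eqref{eq:D}, a primitive isotropic vector of $L_g$ lies in $L$,
and so it is an integer multiple of a primitive isotropic vector of $L$.
Thus the assertion for $L_g$ implies the assertion for $L$.
\end{proof}

\section{Generators of the orthogonal groups}\label{sec:generators}
In Sections~\ref{subsec:pairs}--\ref{subsec:C}, we put $L:=\I_{n,1}$ with $n\ge 3$.
The homomorphism $(\det,\theta)$ maps reflections in vectors of norms $1$, $2$ and $-2$ to
\begin{equation}\label{eq:eight}
(-1,1),\qquad(-1,2),\qquad(-1,-2),
\end{equation}
respectively.
These three elements generate a group isomorphic to $(\Z/2\Z)^3$.

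\subsection{Pairs of adjacent unit vectors}\label{subsec:pairs}
Let $x$ and $y$ be adjacent ordinary unit vectors.
After replacing $y$ by $-y$ if necessary, the pair is of one of the following types.
\begin{itemize}
\item[(I)] $\ip{x,y}=0$, and $\{x,y\}^\perp$ is odd.
\item[(II)] $\ip{x,y}=0$, and $\{x,y\}^\perp$ is even.
\item[(III)] $y=x+kf$ as in~\eqref{eq:parallel}, and $\{x,f\}^\perp/\Z f$ is odd.
\item[(IV)] $y=x+kf$ as in~\eqref{eq:parallel}, and $\{x,f\}^\perp/\Z f$ is even.
\end{itemize}
Two orthogonal unit vectors are always ordinary,
and they form a pair of type (II) if and only if their sum is characteristic.

In type (III), all the vectors $x+jf$ are ordinary,
and $\{x+jf,f\}^\perp$ does not depend on $j$.
In type (IV), the parity vanishes on $\{x,f\}^\perp$.
Hence a characteristic vector lies in $\Z x+\Z f+2L$,
and its inner product with $x$ is odd.
Since $x$ is ordinary, $x+f$ is characteristic, and so $k$ is even.
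Thus, to show that a subgroup of $\OG(L)$ moves $x$ to $y$ for all pairs of these two types,
it is enough to treat the pairs $(x,x-f)$ in type (III),
and the pairs $(c+f,c-f)$ with $c$ characteristic in type (IV).

\begin{lemma}\label{lem:transitive}
Let $G$ be a subgroup of $\OG(L)$.
Suppose that the two members of every pair of type {\rm (I)--(IV)} lie in the same $G$-orbit.
Then $G$ is transitive on the ordinary unit vectors,
and $\OG(L)=G\cdot\OG(\I_{n-1,1})$.
\end{lemma}
\begin{proof}
An ordinary unit vector $x$ is orthogonal to some unit vector $y$,
and then $x$, $y$ and $-x$ lie in one orbit.
Hence adjacent ordinary unit vectors lie in the same orbit,
and $G$ is transitive by Theorem~\ref{thm:connected}\,$(b_n)$.
The stabilizer of $e_n$ in $\OG(L)$ is $\OG(\I_{n-1,1})$.
\end{proof}

\subsection{Eichler transformations}\label{subsec:E}
\begin{proposition}\label{prop:Etrans}
For $n\ge 3$, the group $E(L)$ satisfies the hypothesis of Lemma~\ref{lem:transitive}.
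\end{proposition}
\begin{proof}
In type (III), let $\lambda\in\{x,f\}^\perp$ be odd.
Then $T(f,x+\lambda)$ maps $x$ to $x-f$.
In type (IV), $T(f,2c)$ maps $c+f$ to $c-f$.
So two ordinary unit vectors with inner product $1$ lie in the same orbit.

In type (I), the lattice $\{x,y\}^\perp\cong\I_{n-2,1}$
contains a vector $p$ of norm $-1$ and a unit vector orthogonal to $p$.
Then $p+x+y$ is an ordinary unit vector, and its inner products with $x$ and $y$ are $1$.
In type (II), let $f\in\{x,y\}^\perp$ be primitive and isotropic.
Then $(x+f,y)$ is of type (I), and $\ip{x,x+f}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E} for odd lattices]
Applying Proposition~\ref{prop:Etrans} to $\I_{k,1}$ for $3\le k\le n$,
we obtain $\OG(L)=E(L)\cdot\OG(\I_{2,1})$.
By transitivity, the reflections in all ordinary unit vectors
have the same class $\varepsilon$ in $\OG(L)/E(L)$.
This class is central, because these reflections form a conjugacy class.
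The unit vectors $e_2$ and $e_0+e_1+e_2$ are ordinary in $L$.
By Theorem~\ref{thm:Wall}, the group $\OG(L)/E(L)$ is therefore generated by $\varepsilon$
and the classes of the commuting involutions $s_{e_0}$ and $s_{e_1-e_2}$.
Thus its order is at most $8$.
By~\eqref{eq:EinO} and~\eqref{eq:eight}, the order is $8$ and $E(L)=\OG'(L)$.
\end{proof}

\subsection{Reflections in vectors of norm $-2$}\label{subsec:C}
If $v^2=-2$, then $s_v(z)=z+\ip{z,v}v$.

\begin{proposition}\label{prop:Ctrans}
For $n\ge 4$, the group $C(L)$ satisfies the hypothesis of Lemma~\ref{lem:transitive}.
\end{proposition}
\begin{proof}
We write $x\sim y$ if $x$ and $y$ lie in the same $C(L)$-orbit.

Type (I).
Since $3^2-4^2=-7$, the lattice $\{x,y\}^\perp\cong\I_{n-2,1}$ contains a vector $p$ of norm $-7$.
The vectors $v:=x+2y+p$ and $v':=2x+y+p$ have norm $-2$, and
$$
s_v(x)=2x+2y+p=s_{v'}(y).
$$

For the next two types we use the following observation.
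Let $f\in x^\perp$ be isotropic, and let $p\in x^\perp$ satisfy $p^2=-3$ and $\ip{p,f}=2$.
Then $x+p$ has norm $-2$, and
\begin{equation}\label{eq:step}
s_{x+p}(x)=2x+p,\qquad \ip{2x+p,\,x-f}=0.
\end{equation}

Type (II).
We have $\{x,y\}^\perp\cong U\oplus E_8^{\oplus m}$, and $m\ge 1$ because $n\ge 4$.
Let $f,g$ be the standard basis of $U$, and let $\mu\in E_8$ be a vector of norm $4$.
Then~\eqref{eq:step} applies to $p:=y+\mu+2g-2f$.
Modulo $2L$, the sums of the orthogonal pairs $(2x+p,\,x-f)$ and $(x-f,\,y)$
are $x+y+\mu+f$ and $x+y+f$.
Neither is congruent to the characteristic vector $x+y$.
So both pairs are of type (I), and
$$
x\;\sim\; 2x+p\;\sim\; x-f\;\sim\; y.
$$
We now know that any two orthogonal unit vectors lie in the same orbit.

Type (III).
By Lemma~\ref{lem:definite}\,(3), there is $\lambda\in\{x,f\}^\perp$ with $\lambda^2\equiv 1\bmod 4$.
Let $g\in x^\perp$ satisfy $\ip{f,g}=1$.
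The norm of $p:=2g+\lambda+af$ is $\lambda^2+4(g^2+\ip{g,\lambda}+a)$,
which is $-3$ for a suitable integer $a$.
Then~\eqref{eq:step} gives $x\sim 2x+p\sim x-f$.

Type (IV).
Since $c^\perp$ is even, it contains an isotropic vector $g$ with $\ip{f,g}=1$.
The vector $f-g$ has norm $-2$, and $s_{f-g}(c+f)=c+g$ is orthogonal to $c-f$.
Hence $c+f\sim c-f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} for odd lattices]
Let $n\ge 5$.
Applying Proposition~\ref{prop:Ctrans} to $\I_{k,1}$ for $4\le k\le n$,
we obtain $\OG(L)=C(L)\cdot\OG(\I_{3,1})$.
The cases $k=n$ and $k=n-1$ also show that $C(L)$ is transitive
on the ordered pairs $(x,y)$ of type (I),
because $y$ is ordinary in $x^\perp$ for such a pair.
Hence, in $\OG(L)/C(L)$,
the reflections in the ordinary unit vectors have a common class $\varepsilon$,
and the reflections $s_{x-y}$ with $(x,y)$ of type (I) have a common class $\rho$.
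Both classes are central.

We examine the generators of $\OG(\I_{3,1})$ in Theorem~\ref{thm:Wall}.
The class of $s_{e_3}$ is $\varepsilon$.
The reflections in
$$
e_1-e_2,\qquad e_2-e_3,\qquad r=(e_0+e_1+e_2)-(-e_3)
$$
have the class $\rho$, and so does the reflection in $\alpha:=e_1+e_2$.
The plane spanned by $e_0$ and $\alpha$ has a second orthogonal basis
$e_0+\alpha$, $2e_0+\alpha$, with norms $1$ and $-2$.
Therefore
$$
s_{e_0}s_\alpha=s_{e_0+\alpha}\,s_{2e_0+\alpha},
$$
and the class of $s_{e_0}$ is $\varepsilon\rho$.
It follows that $\OG(L)/C(L)$ is generated by $\varepsilon$ and $\rho$, and has order at most $4$.

On the other hand, $(\det,\theta)$ maps $\OG(L)$ onto a group of order $8$,
and $C(L)$ onto a subgroup of order $2$.
Hence $C(L)$ is the full inverse image of this subgroup, which proves the theorem.
\end{proof}

\subsection{An even lattice}
Let $L$ be an even unimodular lattice of signature $(n,1)$ with $n\ge 9$.
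We use the notation $f$, $g$, $\Lambda$, $L_g$, $D_g$ of Section~\ref{subsec:oddneighbor}.
All even vectors of $L_g$ lie in $L$.
Therefore
\begin{equation}\label{eq:inclusions}
E(L_g)\subset E(L),\qquad C(L_g)\subset C(L).
\end{equation}

\begin{lemma}\label{lem:mod2}
For every primitive isotropic vector $h\in L$, there is $\tau\in E(L)$ with $\tau(h)\equiv g\bmod 2L$.
\end{lemma}
\begin{proof}
Suppose that $\ip{h,f}$ is even.
For $\mu\in\Lambda$, we have
$$
\ip{T(g,\mu)h,\,f}\equiv\ip{h,\mu}+(\mu^2/2)\ip{h,g}\bmod 2.
$$
If $\ip{h,g}$ is odd, the right-hand side is not additive in $\mu$ by Lemma~\ref{lem:definite}\,(2).
If $\ip{h,g}$ is even, the $\Lambda$-component of $h$ is not in $2\Lambda$.
In both cases, the right-hand side is odd for some $\mu$.
So we can assume that $h=af+bg+\lambda$ with $b$ odd and $\lambda\in\Lambda$.
Then $T(f,\lambda)h=a'f+bg+(1+b)\lambda$ for some $a'\in\Z$.
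This vector is isotropic, and hence $a'$ is even.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:E} for even lattices]
We put $x:=f+g/2$, and choose $\alpha,v\in L_g$ with $\alpha^2=2$ and $v^2=-2$.
Then $\alpha$ and $v$ lie in $L$.
Let $\gamma\in\OG(L)$.
By Lemma~\ref{lem:mod2}, there is $\tau\in E(L)$ such that $\tau\gamma$ fixes $g$ modulo $2L$.
Then $\tau\gamma$ preserves $D_g$, and hence $L_g$.
By Theorem~\ref{thm:E} for $L_g$ and~\eqref{eq:eight}, we have
$$
\tau\gamma\;\in\; E(L_g)\,s_x^{\,i}\,s_\alpha^{\,j}\,s_v^{\,k}
\qquad\text{with } i,j,k\in\{0,1\}.
$$
By~\eqref{eq:inclusions}, the factor $s_x^{\,i}$ preserves $L$.
Since $s_x(f)=-g/2\notin L$, we have $i=0$.
Thus $\OG(L)$ is the union of the four cosets $E(L)\,s_\alpha^{\,j}s_v^{\,k}$.
The homomorphism $(\det,\theta)$ takes four different values on them.
Hence $E(L)=\OG'(L)$, and its index is $4$.

Since $T(kg,\lambda)=T(g,k\lambda)$, the group $E(L)$ is generated by the transformations $T(g,\lambda)$,
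where now $g$ runs through all primitive isotropic vectors of $L$ and $\lambda\in g^\perp$.
For each of them, $g$ and $\lambda$ lie in $D_g$.
By Theorem~\ref{thm:C} for $L_g$ and~\eqref{eq:inclusions}, we have
$$
T(g,\lambda)\in E(L_g)\subset C(L_g)\subset C(L).
$$
Therefore $C(L)$ contains $\OG'(L)$.
Its image under $(\det,\theta)$ has order $2$, so its index in $\OG(L)$ is $2$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $\OG(\I_{1,1})$ and $\OG(U)$ have order $4$,
and they are generated by the reflections in $e_0,e_1$ and in $f\pm g$, respectively.
For $2\le n\le 4$, the lattice is odd and Theorem~\ref{thm:Wall} applies.
Let $n\ge 5$.
By Theorem~\ref{thm:C}, every element of $\OG'(L)$ is a product of reflections.
By Theorem~\ref{thm:E} and~\eqref{eq:eight},
the group $\OG(L)/\OG'(L)$ is generated by the classes of reflections
in vectors of norms $1,2,-2$ if $L$ is odd, and of norms $2,-2$ if $L$ is even.
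\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Cartan}]
A reflection $s_v$ preserves $\mathbb{H}^n$ if and only if $v^2>0$.
Hence $\OG^+(L)$ consists of the isometries with positive spinor norm.
If $L$ is even, then $\SO^+(L)=\OG'(L)$.
If $L$ is odd, then $\SO^+(L)$ is generated by $\OG'(L)$ and $s_{e_0}s_v$, where $v^2=-2$.
By Theorem~\ref{thm:C}, every element of $\SO^+(L)$ is therefore a product of reflections
in vectors of negative norm.
The number of factors is even, so it is also the product of the corresponding Cartan involutions.
Finally, a Cartan involution lies in $\OG^+(L)$ and has determinant $(-1)^n$,
and $\SO^+(L)$ has index $2$ in the arithmetic group $\OG^+(L)$.
\end{proof}

\end{document}
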